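\documentclass[aps,prd,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Hamiltonian constraint and positivity of holographic subregion complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum-subtracted volume complexity of a ball in asymptotically $AdS_{d+1}$ spacetimes with no symmetry. In every dimension its first-order change is $1/(d-1)$ times the proper energy of the bulk matter on the slice, so it vanishes for all purely gravitational perturbations. For these the second-order change is a sum of squares. We evaluate it in closed form for any constant boundary stress tensor and any $d$, which includes the boosted black brane. We then prove a non-perturbative lower bound in terms of the energy density and the extrinsic curvature of the slice. In $AdS_4$ it holds for arbitrary states and topologies with the standard fall-off, and under the weak energy condition it shows that the vacuum uniquely minimizes the complexity of a disk. In higher dimensions we prove the bound in a finite neighbourhood of the vacuum.
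\end{abstract}
\maketitle

\section{Introduction}
The complexity of a quantum state counts the elementary operations needed to prepare it. For holographic states it has been conjectured to equal the volume of a maximal bulk slice \cite{CV}. The version for a boundary subregion $B$ uses the maximal slice $\Sigma$ bounded by $B$ and by its extremal surface $\mathcal S$ \cite{Ali,CMR,HRT}. This volume diverges, but its difference $\Delta V$ from the vacuum value is finite. If $\Delta V$ is to measure the cost of exciting the subregion, one has to know when it is positive.

Most of what is known comes from particular geometries. For a ball in the static black brane the first-order change vanishes \cite{Ali,BC}. The second-order change was computed in $AdS_4$ in \cite{Ali}, and Ref.~\cite{BGR} inferred second- and third-order formulas for general $d$ from individual dimensions. Ghosh and Mishra \cite{GM} expressed the variations of the volume through solutions of an inhomogeneous Jacobi equation. They found that the first-order change for a disk also vanishes in the boosted $AdS_4$ brane, and left the second order unevaluated. Strips in that background were treated in \cite{KMG}. In $AdS_3$ the Gauss--Bonnet theorem gives the volume on static slices \cite{Abt}, and small conformal transformations of the vacuum were studied to second order in \cite{GHKK}.

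More is known for a complete slice. Engelhardt and Folkestad \cite{EF} used the volume comparison of \cite{BrCh} to prove positivity in $AdS_4$ under the weak energy condition. The underlying Riemannian inequality is now known in three dimensions for any topology \cite{McC}, and in higher dimensions near hyperbolic space \cite{HJS,DKM}. Ref.~\cite{McC} also treats compact domains with mean convex boundary. None of these results covers a slice that ends on a non-compact extremal surface.

In this paper we treat a ball in a general state. We use the Hamiltonian constraint on $\Sigma$ together with the fact that $\mathcal S$ is a minimal boundary of $\Sigma$. There are four results.
\begin{enumerate}
\item The first-order change is the integral of the bulk energy density (Theorem~\ref{t1}). The vanishing found in \cite{GM} therefore holds for every solution of the linearized vacuum equations, in every dimension.
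\item The second-order change is a sum of squares plus a matter term (Theorem~\ref{t2}).
\item For a constant stress tensor the second-order change has a closed form for all $d$ (Theorem~\ref{t3}). To our knowledge the momentum and shear terms are new for $d\ge3$.
\item There is a non-perturbative lower bound on $\Delta V$ (Theorem~\ref{t4}). It needs no smallness assumption in $AdS_4$, and it holds near the vacuum in higher dimensions.
\end{enumerate}
The proof of the last result takes theorems of \cite{McC} and \cite{SSS} as inputs.

\section{Notations and conventions}\label{sec:not}
The bulk has dimension $d+1\ge3$ and unit $AdS$ radius, and $n=d-1$. The complexity is $\mathcal C=V/8\pi G$. The region $B$ is a ball of radius $\ell$ at $t=0$ in the flat boundary, and we scale to $\ell=1$ unless $\ell$ is displayed.

The slice $\Sigma$ has metric $g$, scalar curvature $R$ and extrinsic curvature $K$, with $\tr K=0$. Let $\rho$ be the matter energy density seen by its unit normal. The Hamiltonian constraint is
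\begin{equation}\label{ham}
\mu:=\tfrac12\big(R+d(d-1)\big)=\tfrac12|K|^2+8\pi G\rho .
\end{equation}
The weak energy condition implies $\rho\ge0$. We also define
\begin{equation}
E=\Ric-\tfrac12Rg-\tfrac12(d-1)(d-2)g=\Ric+(n-\mu)g ,
\end{equation}
which is divergence free and vanishes on hyperbolic space.

As the boundary of $\Sigma$, the surface $\mathcal S$ has outward unit normal $\nu$, metric $\gamma$, connection $D$, second fundamental form $A_{ab}=\nabla_a\nu_b$ and mean curvature $H=\tr A$. Extremality of $\mathcal S$ in spacetime means
\begin{equation}\label{ext}
H=0,\qquad \gamma^{ab}K_{ab}=0 .
\end{equation}

In the vacuum the slice is $\Sigma_0=\{|x|^2+z^2\le1,\ z>0\}$ with metric $b=(dz^2+dx^2)/z^2$. This is half of $\mathbb H^d$, and its boundary $\mathcal S_0\cong\mathbb H^n$ has $A=0$. In terms of the distance $\sigma$ from $\mathcal S_0$,
\begin{equation}\label{fermi}
b=d\sigma^2+\cosh^2\!\sigma\;g_{\mathbb H^n}.
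\end{equation}

As in \cite{GM}, we take the existence of smooth $\mathcal S$ and $\Sigma$ as given. We assume the following fall-off. Let $\varrho$ be the Euclidean distance in the $(x,z)$ coordinates from the edge $\partial B$, and put $w=z^d/\varrho$. Call a connected $(\Sigma,g)$ with $H=0$ \emph{admissible} if, outside compact sets, $(\Sigma,\mathcal S)$ is identified with $(\Sigma_0,\mathcal S_0)$ and
\begin{equation}\label{fall}
|\nabla^k(g-b)|_b\le C_k\,w\qquad\text{for all }k\ge0 .
\end{equation}
This is the behaviour of a normalizable state whose Fefferman--Graham expansion starts at order $z^d$. The metric then changes by $O(z^d)$, and $\mathcal S$ moves by a proper distance $O(z^{d-1})$. Moving it back changes the metric by $O(z^{d-1})$ within unit distance of $\mathcal S_0$, where $\varrho$ is comparable to $z$. The topology of $\Sigma$ is unrestricted, and $\mathcal S$ may have compact components.

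Directly from the definition of $w$,
\begin{equation}\label{flux}
\int_{\Sigma_0}w<\infty,\qquad \int_{\mathcal S_0}w^2<\infty,\qquad
\int_{\Sigma_0\cap\{z=\epsilon\}}\!w=O(\epsilon|\log\epsilon|),\qquad
\int_{\mathcal S_0\cap\{z=\epsilon\}}\!w=O(\epsilon).
\end{equation}
Here and below, integrals use the proper measure unless another is shown. It follows that $\mu$ is integrable and that
\begin{equation}
\Delta V=\lim_{\epsilon\to0}\big[\mathrm{Vol}_g(\Sigma\setminus\{z<\epsilon\})-\mathrm{Vol}_b(\Sigma_0\setminus\{z<\epsilon\})\big]
\end{equation}
exists. Displacing the cutoff by $O(w)$ does not change the limit, so this is the usual Fefferman--Graham subtraction.

A \emph{perturbation of the vacuum} is a smooth family of solutions whose slices are admissible metrics on $\Sigma_0$, with (\ref{fall}) holding uniformly for the $\lambda$-derivatives as well. We write
\begin{equation}
g=b+\lambda h+\dots,\quad K=\lambda K_1+\dots,\quad \rho=\lambda\rho_1+\lambda^2\rho_2+\dots,\quad
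\Delta V=\lambda V_1+\lambda^2V_2+\dots
\end{equation}
The tensor $h$ includes the effect of the displacement of $\mathcal S$.

\section{Variations of a slice with minimal boundary}
\subsection{Variation of volume}
For a variation $\delta g=k$ of any metric one has the standard formulas (see e.g.\ \cite{Besse,MT})
\begin{align}
\delta R&=\dv(\dv k-d\tr k)-\Ric\cdot k,\label{dR}\\
2\,\delta H&=-(\dv k-d\tr k)(\nu)-D^a k_{a\nu}-A\cdot k.\label{dH}
\end{align}
In $d\tr k$ the symbol $d$ is the exterior derivative, and $k_{a\nu}$ is regarded as a one-form on $\mathcal S$. For compactly supported $k$, integration gives
\begin{equation}\label{dI}
\delta\Big[\int_\Sigma\big(R+(d-1)(d-2)\big)+2\int_{\mathcal S}H\Big]=-\int_\Sigma E\cdot k-\int_{\mathcal S}\Pi\cdot k,\qquad \Pi=A-H\gamma .
\end{equation}
Now take a family of admissible metrics and do the same integration over $z\ge\epsilon$. The additional terms at the cutoff are linear in $k$ and $\nabla k$, so they tend to zero by (\ref{flux}). Since $H=0$ along the family and $R+(d-1)(d-2)=2\mu-2n$, we obtain
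\begin{equation}\label{master}
\frac{d}{d\lambda}\Big[\Delta V-\frac1n\int_\Sigma\mu\Big]=\frac1{2n}\Big[\int_\Sigma E\cdot\dot g+\int_{\mathcal S}A\cdot\dot g\Big].
\end{equation}
This holds at every $\lambda$. Both $E$ and $A$ vanish for a ball in the vacuum. For a strip $A\neq0$, which is why a strip can have a linear term in the absence of matter.

\subsection{Second variation}
On $(\Sigma_0,b)$ define
\begin{equation}
Q(h,k)=\int_{\Sigma_0}\delta E[h]\cdot k+\int_{\mathcal S_0}\delta\Pi[h]\cdot k .
\end{equation}
By (\ref{dI}), $-Q$ is the Hessian of a functional at a critical point. It is therefore symmetric on compactly supported tensors, and by continuity on the Sobolev space $H^2$. If $\rho_1=0$ then $\mu=O(\lambda^2)$, and differentiating (\ref{master}) gives
\begin{equation}\label{V2}
V_2=\frac1{2n}\int_{\Sigma_0}\big(|K_1|^2+16\pi G\rho_2\big)+\frac1{4n}Q(h,h).
\end{equation}
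Neither the second-order metric nor the second-order embedding appears.

For a vector field $\xi$ we have $\delta E[\mathcal L_\xi b]=0$. If $\xi$ is tangent to $\mathcal S_0$ then also $\delta\Pi[\mathcal L_\xi b]=0$, so $\mathcal L_\xi b$ is a null direction of $Q$. If instead $\xi=\eta\nu$ on $\mathcal S_0$, the tangential part of $\mathcal L_\xi b$ is $2\eta A=0$. Using $\dv\delta E=0$ we then find $Q(k,\mathcal L_\xi b)=2\int_{\mathcal S_0}\eta\,\delta E[k]_{\nu\nu}$ for any $k$.

Suppose the spatial metric is perturbed by $P$ in some gauge, and $\mathcal S$ moves outward by $\eta$. Then $h=P+\mathcal L_\xi b$ with $\xi=\eta\nu$ on $\mathcal S_0$, and
\begin{equation}\label{QP}
Q(h,h)=Q(P,P)+4\int_{\mathcal S_0}\eta\,\delta E[P]_{\nu\nu}.
\end{equation}

\section{Perturbative change of subregion complexity}
\subsection{First order}
At $\lambda=0$ the right side of (\ref{master}) vanishes. By (\ref{ham}), $\mu=8\pi G\lambda\rho_1+O(\lambda^2)$. This proves the following.

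\begin{theorem}\label{t1}
For every $d\ge2$ and every perturbation of the vacuum,
\begin{equation}\label{first}
\frac{V_1}{8\pi G}=\frac1{d-1}\int_{\Sigma_0}\rho_1 .
\end{equation}
In particular $V_1=0$ whenever the linearized vacuum Einstein equations hold.
\end{theorem}

The perturbation may depend on position and time. Equation (\ref{first}) differs from the first law of the $AdS$--Rindler wedge, which weights $\rho_1$ by the norm of the boost Killing field and has no proper volume term \cite{JV}.

\subsection{Second order}
\begin{theorem}\label{t2}
Let $d\ge2$ and $\rho_1=0$. Then $h=\tau+\mathcal L_\xi b$, where $\xi$ is tangent to $\mathcal S_0$ and $\tau$ is transverse and traceless with $\tau_{a\nu}=0$ on $\mathcal S_0$. Moreover
\begin{equation}\label{squares}
V_2=\frac1{2(d-1)}\int_{\Sigma_0}\Big(|K_1|^2+\frac18|\nabla_i\tau_{jk}-\nabla_j\tau_{ik}|^2+\frac{d-2}4|\tau|^2+16\pi G\rho_2\Big).
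\end{equation}
Hence $V_2\geq0$ if $\rho_2\ge0$. For $d\ge3$, equality then requires that $K_1=0$, $\rho_2=0$ and $h$ is pure gauge.
\end{theorem}

\noindent\emph{Proof.} We adapt the transverse-traceless decomposition and Koiso's Bochner argument \cite{Besse} to the half space. Let $L\xi$ be the traceless part of $\mathcal L_\xi b$. For $\xi$ tangent to $\mathcal S_0$, integration by parts produces no boundary term because $A=0$, and
\begin{equation}
\int|L\xi|^2=\int\Big(2|\nabla\xi|^2+\big(2-\tfrac4d\big)(\dv\xi)^2+2n|\xi|^2\Big).
\end{equation}
This form is coercive on $H^1$. So $\int|h-L\xi|^2$ has a minimizer among such fields, and by elliptic regularity it lies in every $H^k$. Write $h=\tau+\mathcal L_\xi b+fb$ with $\tau$ traceless. The Euler--Lagrange equation is $\dv\tau=0$, and the natural boundary condition is $\tau_{a\nu}=0$. Together they give $\nabla_\nu\tau_{\nu\nu}=-D^a\tau_{a\nu}=0$ on $\mathcal S_0$.

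We have $\delta R[h]=0$ by (\ref{ham}) and $\delta H[h]=0$ by (\ref{ext}). The term $\mathcal L_\xi b$ contributes to neither equation, and by (\ref{dR}) and (\ref{dH}) neither does $\tau$. What remains is $\nabla^2f=d\cdot f$ with $\partial_\nu f=0$. Multiplying by $f$ and integrating gives $f=0$. Thus $Q(h,h)=Q(\tau,\tau)$.

For such $\tau$ one has $\delta E=-\frac12(\nabla^2+2)\tau$ and $\delta\Pi_{ab}=\frac12\nabla_\nu\tau_{ab}$. Integrating the first by parts leaves $-\frac12\int_{\mathcal S_0}\tau^{ab}\nabla_\nu\tau_{ab}$, which cancels the second. Hence
\begin{equation}
Q(\tau,\tau)=\frac12\int\big(|\nabla\tau|^2-2|\tau|^2\big).
\end{equation}
Commuting derivatives gives $\nabla^i\nabla_j\tau_{ik}=-d\,\tau_{jk}$. Therefore $\int\nabla_i\tau_{jk}\nabla^j\tau^{ik}=d\int|\tau|^2$, since the boundary integrand $\tau^{ab}D_a\tau_{b\nu}+\tau_{\nu\nu}\nabla_\nu\tau_{\nu\nu}$ vanishes. It follows that
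\begin{equation}
\int|\nabla\tau|^2=\int\Big(\tfrac12|\nabla_i\tau_{jk}-\nabla_j\tau_{ik}|^2+d\,|\tau|^2\Big).
\end{equation}
Substitution in (\ref{V2}) gives (\ref{squares}). \hfill$\square$

\subsection{Constant stress tensor}
Consider a vacuum solution
\begin{equation}\label{FG}
ds^2=\frac{dz^2+\big(\eta_{\mu\nu}+z^dt_{\mu\nu}+O(z^{2d})\big)dx^\mu dx^\nu}{z^2},\qquad t_{\mu\nu}=\frac{16\pi G}{d}\langle T_{\mu\nu}\rangle,
\end{equation}
with $t_{\mu\nu}$ constant and traceless. Split it into energy, momentum and shear,
\begin{equation}
t_{00}=\mathcal E,\qquad t_{0i}=j_i,\qquad t_{ij}=\frac{\mathcal E}{n}\delta_{ij}+s_{ij},
\end{equation}
and write $j^2=j_ij_i$, $s^2=s_{ij}s_{ij}$. Define
\begin{equation}
N_d=\frac{\pi^{(d-1)/2}\,\Gamma(\frac{d+1}2)}{\Gamma(d)},\qquad r_d=\frac{\Gamma(\frac d2+1)}{\Gamma(\frac{d+1}2)} .
\end{equation}

\begin{theorem}\label{t3}
For every $d\ge2$, up to terms cubic in $\ell^dt_{\mu\nu}$,
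\begin{equation}\label{closed}
\Delta V=N_d\,\ell^{2d}\bigg[\frac{d^2(d-2)\,\mathcal E^2}{16(d-1)^2(d+1)}+\frac{d(d^2-3)\,s^2}{16(d-1)(d+1)^2}
+\Big(\frac{d}{8(d+1)}-\frac{r_d^4}{d^2(d+1)^2}\Big)j^2\bigg].
\end{equation}
\end{theorem}

The first two terms are $Q(h,h)/4n$, computed in Appendix~\ref{app:Q}. The last is $\int|K_1|^2/2n$, computed in Appendix~\ref{app:K}. It includes the bending of both $\mathcal S$ and $\Sigma$ out of the surface $t=0$.

A black brane with blackening factor $1-mz^d$, boosted to velocity $\beta$, has $t_{\mu\nu}=m(u_\mu u_\nu+\eta_{\mu\nu}/d)$. With $\kappa=\beta^2/(1-\beta^2)$,
\begin{equation}
\mathcal E=m\Big(\frac{d-1}d+\kappa\Big),\qquad j^2=m^2\kappa(1+\kappa),\qquad s^2=\frac{d-2}{d-1}\,m^2\kappa^2 .
\end{equation}
At $\kappa=0$, the case studied in \cite{Ali,BGR}, this gives $\Delta V=(d-2)N_d\,m^2\ell^{2d}/[16(d+1)]$.

\subsubsection{$2+1$ dimensional case}
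For planar rotating BTZ, $\mathcal E=(r_+^2+r_-^2)/2$ and $|j|=r_+r_-$. The leading term is
\begin{equation}
\Delta V=\Big(\frac\pi{24}-\frac2{9\pi}\Big)r_+^2r_-^2\,\ell^4+\dots
\end{equation}
Ref.~\cite{GM} reports a linear term $\pi\mathcal E\ell^2/8$, which Theorem~\ref{t1} excludes. One can check this directly. The change of the volume element contributes $\frac12\mathcal E\int dx\,dz=\pi\mathcal E\ell^2/4$. The displacement (\ref{eta}) of the geodesic contributes $\int\eta=-\pi\mathcal E\ell^2/4$, and the two cancel.

\subsubsection{$3+1$ dimensional case}
For the disk in the boosted brane, the first non-vanishing term is
\begin{equation}
\Delta V=\frac{\pi m^2\ell^6}{128}\Big[1+9\kappa+\frac{75}8\kappa^2-\frac{9\pi^2}{64}\kappa(1+\kappa)\Big]+O(m^3\ell^9).
\end{equation}
The coefficient is exact in $\beta$. It is positive and increases with the boost.

\section{Beyond perturbation theory}
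\subsection{Statement of the bound}
For $d=2$ there is an identity, obtained by the Gauss--Bonnet argument of \cite{Abt}. The Gaussian curvature of $\Sigma$ is $\mu-1$, and $\mathcal S$ is geodesic. By (\ref{flux}), the contributions of the cutoff curve and its corners approach their vacuum values. Subtracting the two Gauss--Bonnet formulas gives
\begin{equation}\label{GB}
\Delta V=\int_\Sigma\mu+2\pi\big(1-\chi(\Sigma)\big),\qquad \chi(\Sigma)\le1 .
\end{equation}

For $d\ge3$ define, with $x_+=\max(x,0)$,
\begin{equation}
\Phi(\mu)=1-\Big(1-\frac{2\mu}{d(d-1)}\Big)_+^{d/2}=\frac{\mu}{d-1}+O(\mu^2).
\end{equation}
This function has the sign of $\mu$. Let $M$ be the double of $\Sigma$ across $\mathcal S$, and let $\|\widehat M\|\ge0$ be the simplicial volume of its one-point compactification. Let $v_3$ be the volume of the regular ideal hyperbolic tetrahedron.

\begin{theorem}\label{t4}
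Let $(\Sigma,g)$ be admissible.

(a) If $d=3$, then
\begin{equation}\label{b3}
\Delta V\ \ge\ \int_\Sigma\Phi\big(\tfrac12|K|^2+8\pi G\rho\big)+\frac{v_3}2\|\widehat M\| .
\end{equation}
If $\rho\ge0$ then $\Delta V\ge0$, with equality only if $K=0$, $\rho=0$ and $(\Sigma,g)$ is isometric to $(\Sigma_0,b)$.

(b) For $d\ge4$ and $C>0$ there is $\varepsilon(d,C)>0$ with the following property. If $\Sigma=\Sigma_0$, $\int|g-b|^2\le C$ and $\sup|g-b|\le\varepsilon$, then
\begin{equation}\label{bd}
\Delta V\ \ge\ \int_\Sigma\Phi\big(\tfrac12|K|^2+8\pi G\rho\big).
\end{equation}
\end{theorem}

Inequalities (\ref{b3}) and (\ref{bd}) need no energy condition, and part (b) does not require the derivatives of $g-b$ to be small. The slope $\Phi'(0)$ cannot be changed, since by Theorem~\ref{t1} the bounds are saturated at first order. By (\ref{V2}) they are also saturated at second order when $h=0$.

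The proof is purely Riemannian, with $\mu$ defined by the first equality in (\ref{ham}). Put $Y=(-R)_+/[d(d-1)]$ and
\begin{equation}
\mathcal J(g)=\Delta V-\int\Phi(\mu)=\lim\Big[\int Y^{d/2}\,dv_g-\int dv_b\Big],
\end{equation}
where the limit removes a common cutoff. We use the same definition on $M$, with all of $\mathbb H^d$ as reference. We must bound $\mathcal J$ from below.

\subsection{Doubling}
Doubling across a minimal boundary and smoothing the corner is a familiar device \cite{Miao,AST}. Here the corner extends to infinity, where $g-b$ decays only like $z^{d-1}$. We show that \emph{there are smooth metrics $\hat g$ on $M$, equal to $b$ outside a compact set, with $\mathcal J(\hat g)$ arbitrarily close to $2\mathcal J(g)$.} In case (b) they will be metrics on $\mathbb H^d$ with $\sup|\hat g-b|\le c_d\,\varepsilon$ and $\int|\hat g-b|^2\le2C+1$, where $c_d$ depends only on $d$.

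\emph{Step 1: cutting off.} Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. In the asymptotic region replace $g$ by $g_\epsilon=b+\zeta(z/\epsilon)(g-b)$. The mean curvature $H_\epsilon$ of $\mathcal S$ is supported in $\epsilon\le z\le2\epsilon$. It is $O(w)$ with all derivatives, uniformly in $\epsilon$.

Extend $H_\epsilon$ to be independent of $\sigma$. Let $\theta$ be a cutoff equal to $1$ near $0$ and supported in $[0,1]$, and set
\begin{equation}\label{fix}
f=\frac{\sigma\,\theta(\sigma)\,H_\epsilon}{n\,|d\sigma|_{g_\epsilon}} .
\end{equation}
On $\mathcal S$ we have $f=0$ and $H_\epsilon+n\,\partial_\nu f=0$, so $\mathcal S$ is minimal for $e^{2f}g_\epsilon$. This metric equals $b$ near infinity, equals $g$ outside a region $z=O(\epsilon)$, and obeys (\ref{fall}) uniformly in $\epsilon$. Since $w$ is integrable, $\mathcal J(e^{2f}g_\epsilon)\to\mathcal J(g)$ by dominated convergence. The metrics also converge to $g$ uniformly and in $L^2$. We may thus assume that $g=b$ outside a compact set.

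\emph{Step 2: a collar.} We need coordinates $(\sigma,y)$ near $\mathcal S$ that agree with (\ref{fermi}) near infinity and have $\partial_\sigma=-\nu$ on $\mathcal S$. In case (a) take Gaussian normal coordinates of $g$.

In case (b) keep the coordinates (\ref{fermi}). The field $X=-\nu-\partial_\sigma$ on $\mathcal S_0$ has compact support and size $O(\varepsilon)$. Extend it by parallel transport along the $\sigma$ lines, and pull $g$ back by the map $\exp^b(\sigma\theta(\sigma/\delta')X)$. The differential of this map is the identity up to $O(\varepsilon)+O(\delta')$, and it sends $\partial_\sigma$ to $-\nu$ on $\mathcal S_0$. For small $\varepsilon$ and $\delta'$ the map is a compactly supported diffeomorphism, so $\mathcal J$ is unchanged. The new metric has $\sup|g-b|=O(\varepsilon)$, and it differs from the old one on a set of volume $O(\delta')$.

\emph{Step 3: smoothing.} In the collar we can now write
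\begin{equation}
g=U(\sigma,y)\,d\sigma^2+2\sigma\,m_a(\sigma,y)\,d\sigma\,dy^a+\cosh^2\!\sigma\;\tilde\gamma_{ab}(\sigma,y)\,dy^ady^b .
\end{equation}
Outside a compact set $U=1$, $m_a=0$ and $\tilde\gamma$ is independent of $\sigma$. The condition $H=0$ reads $\tilde\gamma^{ab}\partial_\sigma\tilde\gamma_{ab}=0$ at $\sigma=0$.

Choose a smooth even function $\psi$ with $\psi(x)=|x|$ for $|x|\ge1$ and $0\le\psi\le1$ otherwise. Let $\psi_\delta(\sigma)=\delta\,\psi(\sigma/\delta)$. Define $\hat g$ for both signs of $\sigma$ by replacing the first argument of $U$, $m_a$ and $\tilde\gamma$ by $\psi_\delta(\sigma)$. This metric is smooth, and it converges uniformly to the doubled metric as $\delta\to0$. The two differ only on a compact set of volume $O(\delta)$.

The first derivatives of $\hat g$ stay bounded. The only term of its scalar curvature that contains $\psi_\delta''=O(1/\delta)$ is
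\begin{equation}
-\hat g^{\sigma\sigma}\,\psi_\delta''\;\big(\tilde\gamma^{ab}\partial_\sigma\tilde\gamma_{ab}\big)(\psi_\delta,y).
\end{equation}
The last factor is $O(\delta)$ because $H=0$. So the scalar curvature stays bounded, and $\mathcal J(\hat g)=2\mathcal J(g)+O(\delta)$. This proves the claim.

\subsection{$3+1$ dimensional case}
We use Theorem B of \cite{McC} in the following form. Let $(M,g')$ be an asymptotically hyperbolic three-manifold with $R\ge-6$. Suppose $g'-b=O(e^{-\beta_0 r})$ in $C^{2,\alpha}$ for some $\beta_0>2$, where $r$ is the geodesic radius of $\mathbb H^3$. Then the volume of $g'$, with that of $\mathbb H^3$ subtracted, is at least $v_3\|\widehat M\|$.

Our $\hat g$ need not satisfy $R\geq-6$. We pass to constant scalar curvature, as is done for closed manifolds in \cite{BCG}. By \cite{ACF} there is a smooth $u>0$, tending to $1$ at infinity, such that $u^4\hat g$ has scalar curvature $-6$:
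\begin{equation}
-8\nabla^2u+Ru+6u^5=0 .
\end{equation}
Near infinity this reads $(\nabla^2-3)(u-1)=O((u-1)^2)$. Hence $u-1$ and its derivatives are $O(e^{-\beta_0r})$ for every $\beta_0<3$.

Multiply the equation by $u$ and integrate. The flux at infinity vanishes, and $R\ge-6Y$, so $\int(u^6-Yu^2)\le0$. Young's inequality $Yu^2\le\frac23Y^{3/2}+\frac13u^6$ then gives $\int(u^6-Y^{3/2})\le0$. Thus $\mathcal J(\hat g)$ is at least the subtracted volume of $u^4\hat g$, which is at least $v_3\|\widehat M\|$. Letting $\mathcal J(\hat g)\to2\mathcal J(g)$ proves (\ref{b3}).

Suppose now that $\rho\ge0$ and $\Delta V=0$. Then (\ref{b3}) forces $\mu=0$, so $K=0$ and $\rho=0$. Also $\mathcal J(g)=0$, so $g$ minimizes $\mathcal J$ among admissible metrics on $\Sigma$. Since $\Phi(0)=0$ and $\Phi'(0)=1/n$, the first variation of $\mathcal J$ at $g$ is the right side of (\ref{master}), which must vanish.

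Variations supported in the interior give $E=0$. Any compactly supported variation can be made to preserve $H=0$ by a conformal factor of the form (\ref{fix}), which leaves $\dot g$ unchanged on $\mathcal S$. Hence $A=0$ as well. In three dimensions $E=0$ means constant curvature $-1$, so the double is a complete smooth hyperbolic manifold.

Its end $S^2\times[0,\infty)$ is simply connected, and so lifts to the universal cover $\mathbb H^3$. Each lift is the exterior of an embedded sphere. Distinct lifts must be disjoint, whereas any two such exteriors meet. So the covering is trivial and $M=\mathbb H^3$. The surface $\mathcal S$ is the fixed set of a reflection, and $\Sigma$ is a half space. This completes part (a).

\subsection{Higher dimensions}
Ricci flow was used for volume comparison near hyperbolic space in \cite{HJS}. We apply it to $\mathcal J$, using the following result (\cite{SSS}, Theorem 1.1 and Section 3). Let $d\ge4$ and $C'>0$. Let $\hat g$ be a smooth metric on $\mathbb H^d$ with bounded derivatives and $\int|\hat g-b|^2\le C'$. If $\sup|\hat g-b|$ is sufficiently small in terms of $d$ and $C'$, then the Ricci--DeTurck flow
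\begin{equation}
\partial_tg=-2(\Ric+ng)+\mathcal L_Wg,\qquad W^i=g^{jk}\big(\Gamma[g]-\Gamma[b]\big)^i_{jk},
\end{equation}
starting at $\hat g$ has a smooth solution with bounded derivatives for all $t\ge0$. The difference $k(t)=g(t)-b$ tends to zero exponentially in $L^2$ and in every $C^m$. We take $C'=2C+1$ and choose $\varepsilon$ accordingly.

The tensor $k$ obeys a homogeneous parabolic system with principal part $g^{ij}\nabla_i\nabla_j$ and bounded coefficients, and $k(0)$ has compact support. Apply the maximum principle to $|k|^2\cosh^Nr$ for arbitrary $N$, followed by local estimates. This shows that on bounded time intervals $k$ and its derivatives decay faster than any exponential of $r$. We may therefore differentiate $\mathcal J$ under the integral and integrate by parts.

The function $F(R)=Y^{d/2}$ is convex and non-increasing, has a locally Lipschitz derivative, and satisfies $RF'=\frac d2F$. The field $W$ contributes only a divergence. Hence
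\begin{align}
\frac{d\mathcal J}{dt}&=\int\Big[F'\big(\nabla^2R+2|\Ric|^2+2nR\big)-F\,(R+nd)\Big]\nonumber\\
&=\int\Big[-F''|\nabla R|^2+2F'\,\big|\Ric-\tfrac Rd\,g\big|^2\Big]\le0 .
\end{align}

At late times $k$ is small in $C^2$, and (\ref{dR}) gives
\begin{equation}
F\,\frac{dv_g}{dv_b}-1=-\frac1{2n}\dv(\dv k-d\tr k)+O\big(|k|^2+|\nabla k|^2+|\nabla\nabla k|^2\big).
\end{equation}
The divergence integrates to zero, so $\mathcal J=O(\|k\|_{H^2}^2)$. Local parabolic estimates bound $\|k(t)\|_{H^2}$ by a constant times $\sup_{[t-1,t]}\|k\|_{L^2}$, which tends to zero. So $\mathcal J$ decreases to zero along the flow, and $\mathcal J(\hat g)\ge0$. This proves (\ref{bd}). \hfill$\square$

\section{Conclusion}
The absence of a linear term in the complexity of a ball follows from the Hamiltonian constraint and from the vanishing of $E$ and $A$ in the vacuum. The same identity gives the quadratic term from first-order data alone. Under the weak energy condition, the vacuum is the global minimum of the complexity of a ball in $AdS_3$ and $AdS_4$, and a local minimum in all dimensions.

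Three limitations remain. We have assumed that the extremal surface and the maximal slice exist and obey (\ref{fall}), which excludes slowly decaying matter. Positivity uses $\rho\ge0$, a condition that can fail in holographic theories \cite{EF2}, although (\ref{b3}) and (\ref{bd}) do not rely on it. Finally, we have not proved (\ref{bd}) far from the vacuum for $d\ge4$. The doubling construction holds in all dimensions and reduces that question to complete slices. There it is the asymptotically hyperbolic counterpart of Schoen's volume conjecture, which remains open \cite{McC}.

\appendix
\section{Energy and shear terms}\label{app:Q}
We use components in the orthonormal frame $(z\partial_i,\hat z=z\partial_z)$. On $\mathcal S_0$ the normal is $\nu=(x,z)$ and the area element is $z^{-n}d\omega$, where $d\omega$ is the round measure on the unit hemisphere. Beta integrals give $\int z^dd\omega=N_d$ and $\int_{\Sigma_0}z^{2d}=N_d/2d$. With $\langle f\rangle=N_d^{-1}\int fz^d\,d\omega$, they also give
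\begin{gather}
\langle z^2\rangle=\frac{d+1}{2d},\qquad\langle x_ix_j\rangle=\frac{\delta_{ij}}{2d},\qquad\langle z^2x_ix_j\rangle=\frac{\delta_{ij}}{4d},\nonumber\\
\langle x_ix_jx_kx_l\rangle=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{4d(d+1)}.\label{mom}
\end{gather}
The functions $1/z$ and $x_i/z$ are the hyperboloid coordinates of $\mathcal S_0$. For a homogeneous harmonic polynomial $p_l(x)$ of degree $l$ it follows that
\begin{equation}\label{lap}
D^2(z^ap_l)=a(a+1-n)\,z^ap_l-(a+l)(a+l+1)\,z^{a+2}p_l .
\end{equation}

The slice $t=0$ of $AdS$ is totally geodesic, so moving $\Sigma$ in time does not affect its metric at first order. The spatial perturbation is $P=z^d\,\mathsf t$, where $\mathsf t$ has components $t_{ij}$ and annihilates $\hat z$. Put $T=t_{ij}t_{ij}=\mathcal E^2/n+s^2$ and $q=t_{ij}x_ix_j$. From $\nabla_X(z\partial_i)=X_i\hat z$ we get
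\begin{equation}
(\nabla_XP)(Y,Z)=z^d\big[d\,X_z\mathsf t(Y,Z)+Y_z\mathsf t(X,Z)+Z_z\mathsf t(X,Y)\big].
\end{equation}
Inserting this in $\delta A_{ab}=\frac12(\nabla_\nu P_{ab}-\nabla_aP_{b\nu}-\nabla_bP_{a\nu})$ gives, for tangent $X$ and $Y$,
\begin{align}
\delta A[P](X,Y)&=\tfrac12z^d\big[(d-2)z\,\mathsf t(X,Y)-d\,X_z\mathsf t(Y,\nu)-d\,Y_z\mathsf t(X,\nu)\big],\\
\delta H[P]&=\tfrac12z^{d+1}\big[(d-2)\mathcal E+(d+2)q\big].
\end{align}
The condition $H=0$ is the Jacobi equation $(D^2-n)\eta=\delta H[P]$. By (\ref{lap}) its decaying solution is
\begin{equation}\label{eta}
\eta=-\frac{z^{n}(\mathcal E+q)}{2(d+1)} .
\end{equation}
This displacement is known \cite{BCHM}, and for $d=3$ it is the one used in \cite{GM}.

To find $\delta E$, let a prime denote $-z\partial_z$. The surfaces of constant $z$ are flat, with shape operator $\mathsf B=1-\frac d2z^d\mathsf t$. The normal and tangential parts of the Ricci tensor are $-\tr\mathsf B'-\tr\mathsf B^2$ and $-\mathsf B'-(\tr\mathsf B)\mathsf B$. Hence
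\begin{equation}
\delta E_{zz}=-\frac{d(d-2)}2\mathcal Ez^d,\qquad \delta E_{zi}=0,\qquad\delta E_{ij}=-\frac d2z^d(t_{ij}-\mathcal E\delta_{ij}).
\end{equation}
The integrands in (\ref{QP}) are therefore built from
\begin{align}
\delta E\cdot P&=-\tfrac d2\,z^{2d}(T-\mathcal E^2),\\
\delta\Pi\cdot P&=\tfrac12z^{2d+1}\big[(d-2)(T-\mathcal E^2)+4(|\mathsf tx|^2-\mathcal Eq)\big],\\
\delta E_{\nu\nu}&=-\tfrac d2\,z^d\,(q-\mathcal E+n\mathcal Ez^2).
\end{align}
Using (\ref{mom}),
\begin{align}
Q(P,P)&=N_d\Big(-\frac14+\frac{d-1}4\Big)(T-\mathcal E^2),\\
4\int\eta\,\delta E_{\nu\nu}&=\frac{dN_d}{d+1}\big\langle q^2-\mathcal E^2+n\mathcal Ez^2(\mathcal E+q)\big\rangle
=N_d\,\frac{2T+(2d^3-d^2-6d-2)\mathcal E^2}{4(d+1)^2}.
\end{align}
Adding these and substituting for $T$ gives
\begin{equation}
Q(h,h)=\frac{d\,N_d}{4(d+1)^2}\Big[(d^2-3)s^2+\frac{d(d-2)(d+1)}{d-1}\mathcal E^2\Big].
\end{equation}
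Division by $4n$ yields the first two terms of (\ref{closed}). For $d=2$, where $s=0$, the result vanishes, as (\ref{GB}) requires.

\section{Momentum term}\label{app:K}
\subsection{Reduction to a boundary integral}
To first order, the surface $t=0$ in (\ref{FG}) has extrinsic curvature
\begin{equation}
K^0=-\frac d2z^d\,(\hat z\otimes j+j\otimes\hat z),
\end{equation}
which is transverse and traceless. If $\Sigma$ lies a proper time $\alpha$ to the future of this surface, then $K_1=K^0+\nabla\nabla\alpha-\alpha b$. Maximality gives $(\nabla^2-d)\alpha=0$.

Let $\varphi$ be the restriction of $\alpha$ to $\mathcal S_0$, and let $J=j\cdot x$. The second condition in (\ref{ext}) and equation (\ref{lap}) give
\begin{equation}
(D^2-n)\varphi=K^0_{\nu\nu}=-d\,z^{d+1}J,\qquad\varphi=\frac{z^nJ}{d+1}.
\end{equation}
The function $\alpha$ is the square-integrable solution with this boundary value. Write $\Lambda\varphi=\partial_\nu\alpha$.

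The tensor $Z=\nabla\nabla\alpha-\alpha b$ is also transverse and traceless, with $Z_{\nu\nu}=-(D^2-n)\varphi$ and $Z_{\nu a}=D_a\Lambda\varphi$. Any transverse traceless $\Theta$ obeys $\int_{\Sigma_0}\Theta\cdot Z=\int_{\mathcal S_0}\Theta(\nu,\nabla\alpha)$. Taking $\Theta=2K^0+Z$ and integrating by parts on $\mathcal S_0$, we find
\begin{equation}\label{KK}
\int_{\Sigma_0}|K_1|^2=\int_{\Sigma_0}|K^0|^2+2\int_{\mathcal S_0}K^0(\nu,D\varphi)-n\int_{\mathcal S_0}\varphi\Lambda\varphi .
\end{equation}
The first two integrals follow from (\ref{mom}):
\begin{align}
\int|K^0|^2&=\frac d4N_d\,j^2,\\
\int K^0(\nu,D\varphi)&=-\frac{dN_d}{2(d+1)}\big\langle nJ^2+z^2j^2-2d\,z^2J^2\big\rangle=-\frac{dN_d\,j^2}{4(d+1)} .
\end{align}

\subsection{The Dirichlet-to-Neumann term}
The equation for $\alpha$ separates in the coordinates (\ref{fermi}). Consider a mode on $\mathbb H^n$ on which $-D^2$ has the value $(d-2)^2/4+4p^2$. Its profile obeys
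\begin{equation}
\partial_\sigma^2\alpha+n\tanh\sigma\,\partial_\sigma\alpha-\Big[\Big(\frac{(d-2)^2}4+4p^2\Big)\sech^2\sigma+d\Big]\alpha=0 .
\end{equation}
The decaying solution is $\sech^d\!\sigma\;{}_2F_1(a,\bar a;\frac{d+3}2;\sech^2\sigma)$ with $a=\frac d4+\frac12+ip$. The connection formula at argument $1$, with $\partial_\nu=-\partial_\sigma$, gives
\begin{equation}
\Lambda(p)=2\,\bigg|\frac{\Gamma(\frac d4+1+ip)}{\Gamma(\frac d4+\frac12+ip)}\bigg|^2 .
\end{equation}

Next we need the spectral measure of $\varphi$. Let $\vartheta$ be the geodesic radius on $\mathcal S_0$, so that $\cosh\vartheta=1/z$. Then
\begin{equation}
D^2\big[(J/z)f(\vartheta)\big]=(J/z)\big[f''+d\coth\vartheta\,f'+nf\big],
\end{equation}
and the squared norm of $(J/z)f$ is proportional to $\int f^2\sinh^d\vartheta\,d\vartheta$. So the relevant expansion is the spherical transform on $\mathbb H^{d+1}$ with spectral parameter $2p$. Its Plancherel density is proportional to $|\Gamma(\frac d2+2ip)/\Gamma(2ip)|^2$ \cite{Koo}.

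For $\varphi$ we have $f\propto\cosh^{-d}\vartheta$. The spherical transform is the Fourier transform of the Abel transform \cite{Koo}. The Abel transform of $f$ is proportional to $\cosh^{-d/2}$, whose Fourier transform is proportional to $|\Gamma(\frac d4+ip)|^2$. By the duplication formula, the spectral measure of $\varphi$ is proportional to
\begin{equation}
\bigg|\frac{\Gamma(\frac d4+ip)^3\,\Gamma(\frac d4+\frac12+ip)}{\Gamma(2ip)}\bigg|^2dp .
\end{equation}
Both this measure and its product with $\Lambda(p)$ are integrated by the de Branges--Wilson formula \cite{Wil}, valid for $a_k>0$:
\begin{equation}
\frac1{2\pi}\int_0^\infty\bigg|\frac{\prod_{k=1}^4\Gamma(a_k+ip)}{\Gamma(2ip)}\bigg|^2dp=\frac{\prod_{k<l}\Gamma(a_k+a_l)}{\Gamma(a_1+a_2+a_3+a_4)} .
\end{equation}
Taking the ratio, and computing $\int\varphi^2$ as a Beta integral, we get
\begin{equation}
\frac{\int\varphi\Lambda\varphi}{\int\varphi^2}=2r_d^3\,\frac{\Gamma(d+\frac12)}{\Gamma(d+1)},\qquad
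\int\varphi^2=\frac{\pi^{n/2}\,\Gamma(\frac d2)\,j^2}{2(d+1)^2\,\Gamma(d+\frac12)} .
\end{equation}
Thus $\int\varphi\Lambda\varphi=2N_dr_d^4j^2/[d^2(d+1)^2]$. Substituting in (\ref{KK}),
\begin{equation}
\frac1{2n}\int|K_1|^2=N_d\Big(\frac d{8(d+1)}-\frac{r_d^4}{d^2(d+1)^2}\Big)j^2 .
\end{equation}
This is the last term of (\ref{closed}), and it completes the proof of Theorem~\ref{t3}.

\end{document}
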